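\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{Flat Hessian metrics in three variables: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\text{\bf R}}
\def\C{\text{\bf C}}
\def\qed{\ QED }
\def\d{\partial}
\def\e{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\maketitle

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

The second derivatives of a form $f$ of degree $d\geq 3$ in three variables
define a pseudo-Riemannian metric, the ``Hessian metric'' of $f$, wherever
their determinant is nonzero. Building on work of Wilson \cite{Wilson},
Totaro showed that this metric is flat exactly when a classical covariant
of $f$, the ``Clebsch covariant'' $S(f)$, is zero \cite{Totaro}.
Equivalently, in a suitable normalization, the surface $\{f=1\}$ has constant
curvature $-d^2/4$. The obvious solutions are the forms
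$\alpha(x,y)+\beta(z)$, in any linear coordinates, and their limits.
Call this set $Y$. Totaro asked whether the only other solution is the
Maschke sextic, an example pointed out by Dubrovin \cite{Dubrovin}.

His main result on this question has two parts. In degree at most 4,
every solution of $S(f)=0$ lies in $Y$ (\cite{Totaro}, Theorem 8.1).
In every degree, $Y$ is an irreducible component of the scheme $S(f)=0$,
and the scheme is generically reduced along $Y$ (\cite{Totaro},
Theorem 9.1). In this paper we give simpler proofs of both parts
(Theorems \ref{four} and \ref{irred}). Both come from a two-term formula
for $S(f)$, which also gives the curvature formula in a few lines
(Theorem \ref{curv}). We do not settle the general question.

The original proof for quartics starts from a theorem of Dolgachev
and Kanev (\cite{DK}, Cor.\ 6.6.3(iv)), which supplies two normal forms
to be analyzed in turn. For cubics it appeals to the theory of elliptic
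curves. We need neither. The equation $S(f)=0$ at one point
makes $\C^3$ a commutative associative algebra $A$. The rest of the
equation forces a quartic $f$ to be $\e(a^4)+m(a)^4$, for linear forms
$\e$ and $m$ on $A$, and a one-dimensional ideal of $A$
then splits off a variable. The argument does not depend
on the isomorphism type of $A$.

For the second part we keep Totaro's plan, which is to find the
Zariski tangent space at one point of $Y$. He separates the powers of $z$,
diagonalizes a differential operator on monomials, and solves a
quadratic equation in nonnegative integers, with a different argument
for $d=3$. We observe that at the point $x^d+y^d+(x+y)^d+z^d$,
the tangent space can be read off from the fact that $x$, $y$ and $x+y$
are pairwise coprime.

Some of the tools are old. The two-term formula is the symmetric case of
Strassen's commutator equation \cite{Strassen}; see Ottaviani
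(\cite{Ottaviani}, Theorem 3.1) for the closely related Pfaffian formula.
The link between flat Hessian metrics and associativity is well known
(\cite{Dubrovin}, section 5). The two lemmas of section \ref{deriv} are also
known, and we include their proofs. As a result, the only outside fact
about forms that Theorems \ref{four} and \ref{irred} depend on is that
Aronhold's invariant is an invariant.

\section{Conventions}

Forms have complex coefficients. Subscripts $1,2,3$ on a function denote
derivatives in $x,y,z$, and $\d_e$ is the derivative along a constant
vector $e$. We write $H(f)=\det(f_{ij})$, and $\adj$ for the adjugate of
a matrix. For a symmetric trilinear form $C$ on $\C^3$, let $C_p$ be the
matrix $C(p,\cdot,\cdot)$ and $C_{uv}$ the column vector $C(u,v,\cdot)$.
Here a subscript $i$ stands for the $i$th basis vector.

In the space of ternary forms of degree $d$, let $X$ be the scheme
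defined by the coefficients of $S(f)$. Let $Y$ be the closure of the
union of the $GL(3,\C)$-orbits of the forms $\alpha(x,y)+\beta(z)$.
It is irreducible, since $GL(3,\C)$ and the vector space of such forms are.
For $d\leq 2$, both $X$ and $Y$ are the whole space, and there is nothing
to prove. We assume $d\geq 3$ in all proofs.

\section{A two-term formula for the Clebsch covariant}
\label{formula}

In this section we rewrite the Clebsch covariant and deduce its relation
to curvature. The Aronhold invariant of a symmetric trilinear form $C$
on $\C^3$ is
\begin{equation}
\label{def}
S(C)=C_{11}^t\adj(C_3)\,C_{22}-C_{12}^t\adj(C_3)\,C_{12}.
\end{equation}
To compare this with the usual expression, put $C_{11}=(a_0,b_0,a_1)^t$,
$C_{12}=(b_0,c_0,b_1)^t$, $C_{22}=(c_0,d_0,c_1)^t$, and
$C_{33}=(a_2,b_2,a_3)^t$. Collecting by entries of $\adj(C_3)$ gives
\begin{multline*}
(a_0c_0-b_0^2)(a_3c_1-b_2^2)+(b_0d_0-c_0^2)(a_1a_3-a_2^2)
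+(a_1c_1-b_1^2)^2\\
+(a_0d_0-b_0c_0)(a_2b_2-a_3b_1)
+(a_0c_1+a_1c_0-2b_0b_1)(b_1b_2-a_2c_1)\\
+(b_0c_1+a_1d_0-2b_1c_0)(a_2b_1-a_1b_2),
\end{multline*}
which multiplies out to the 25 terms in section 3 of \cite{Totaro}.
The {\it Clebsch covariant }$S(f)$ is the function whose value at
a point $w$ is $S(C)$ for $C=(f_{ijk}(w))$.

Classically, a change of basis of determinant $\delta$
multiplies $S(C)$ by $\delta^4$ (see \cite{Elliott}). So evaluating
(\ref{def}) in a basis $u,v,p$, and using the transformation rule for
the adjugate, gives
\begin{equation}
\label{key}
C_{uu}^t\adj(C_p)\,C_{vv}-C_{uv}^t\adj(C_p)\,C_{uv}=\det(u,v,p)^2\,S(C).
\end{equation}

If $f=\alpha(x,y)+\beta(z)$, the matrix $C_3=(f_{3ij})$ has rank at most 1,
and so its adjugate is zero. By (\ref{def}), $S(f)=0$. Thus $Y\subset X$
in every degree.

The following result (\cite{Totaro}, Theorem 3.1) explains the geometric
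meaning of $X$. The later sections do not depend on it.

\begin{theorem}
\label{curv}
Let $f$ be a smooth function, homogeneous of degree $d>2$, on an open
subset of $\R^3$ where $H(f)\neq 0$. Use the metric $-f_{ij}/(d(d-1))$.
Along $M=\{f=1\}$, the ambient sectional curvature of the tangent plane to $M$
and the curvature of $M$ itself are
$$K=\frac{d^2(d-1)^2}{4(d-2)^2}\frac{S(f)f}{H(f)^2},
\qquad K_M=K-\frac{d^2}{4}.$$
\end{theorem}

{\bf Proof. }Let $G=(f_{ij})$ and $C=(f_{ijk})$ at $p\in M$, and let $u,v$
be a basis of $T_pM$. The metric $G$ has Levi-Civita connection
$\nabla_uv=\d_uv+\frac12G^{-1}C_{uv}$. Euler's identity gives $C_p=(d-2)G$,
and so the standard formula for the curvature of a Hessian metric,
together with (\ref{key}), gives
$$R(u,v,u,v)=-\tfrac14\big(C_{uu}^tG^{-1}C_{vv}-C_{uv}^tG^{-1}C_{uv}\big)
=-\frac{\det(u,v,p)^2S(f)}{4(d-2)^2H(f)}.$$
Also, $p$ is $G$-orthogonal to $u$ and $v$, with $G(p,p)=d(d-1)f$. So the Gram
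determinant of $u,v$ is $\det(u,v,p)^2H(f)/(d(d-1)f)$. Dividing by this and
rescaling the metric gives $K$. In the rescaled metric, the position vector
field $E$ is normal to $M$, has square $-1$ there, and satisfies
$\nabla_uE=(d/2)u$. The Gauss equation then gives $K_M$. \qed

\section{Forms with a degenerate first derivative}
\label{deriv}

We recall two elementary facts. The first is our test for
membership in $Y$. The limit in its proof is the one used in
\cite{Totaro}, Lemma 7.1; see \cite{BBKT} for such limits in any number
of variables.

\begin{lemma}
\label{test}
Let $f$ be a ternary form of degree $d$. If $\d_ef=c\,\ell^{d-1}$
for a nonzero vector $e$, a linear form $\ell$ and a number $c$,
then $f$ lies in $Y$.
\end{lemma}

{\bf Proof. }After changing coordinates and $c$, we have $f_3=cz^{d-1}$ or
$f_3=cx^{d-1}$. In the first case $f=\alpha(x,y)+cz^d/d$. In the second,
$f=\alpha(x,y)+cx^{d-1}z$ is the limit as $t\to 0$ of
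$\alpha(x,y)+c\big((x+tz)^d-x^d\big)/(dt)$, which has the required shape
in the coordinates $x,y,x+tz$. \qed

\medskip
The second fact was stated by Hesse. The proof is that of
Gordan and Noether \cite{GN}.

\begin{lemma}
\label{hesse}
If a form $f$ of degree at least 2 in two or three variables has
Hessian determinant zero, then $\d_ef=0$ for some vector $e\neq 0$.
\end{lemma}

{\bf Proof. }The $f_i$ are algebraically dependent. Let $\pi$ be a
homogeneous relation of least degree among them, so that the vector field
$h=(\nabla\pi)(\nabla f)$ is not zero. Differentiating $\pi(\nabla f)=0$ shows
that $\nabla f$, and hence $h$, is constant along the flow of $h$.
Thus $h(w+th(w))=h(w)$. Write $h=ge$, where $g$ is a form and the components
of $e$ have no common factor. Factors of a nonzero polynomial not involving
$t$ do not involve $t$, and so $e(w+th(w))=e(w)$.

If $e$ had positive degree,
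the top coefficient in $t$ would give $e(e(w))=0$. But $e$ has only finitely
many zeros in projective space, so $e$ would have constant direction,
and its components would have a common factor. Hence $e$ is constant.
Then $\d_e\nabla f=0$, and so $\d_ef=0$. \qed

\section{Cubics and quartics by way of a commutative algebra}

Here we prove the first part of Totaro's result.

\begin{theorem}
\label{four}
Let $f$ be a complex ternary form of degree $d\leq 4$. Then $S(f)=0$
if and only if $f$ lies in $Y$.
\end{theorem}

{\bf Proof. }We have seen that $Y\subset X$. Suppose that $S(f)=0$, with $d=3$
or 4. If $H(f)=0$, then Lemmas \ref{hesse} and \ref{test} apply. Otherwise,
fix a point $p$ where $H(f)$ is not zero. Let $F$ be the symmetric $d$-linear
form with $f(a)=F(a,\ldots,a)$. Define a nondegenerate bilinear form
and a commutative product on $A=\C^3$ by
$$\langle a,b\rangle=F(a,b,p,\ldots,p),\qquad
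\langle ab,c\rangle=F(a,b,c,p,\ldots,p).$$
We use orthonormal coordinates. The product has identity element $1=p$,
and the operators $M_a$ of multiplication by $a$ are self-adjoint.

Let $1,u,v$ be a basis of $A$. Since $S(f)$ vanishes at $p$, formula (\ref{key})
for $C(a,b,c)=\langle ab,c\rangle$ says that
$\langle u^2,v^2\rangle=\langle uv,uv\rangle$.
So the skew-adjoint operator $B=M_uM_v-M_vM_u$, which kills 1, has
$\langle Bv,u\rangle=0$. Hence $B=0$. Thus all the $M_a$ commute,
and $A$ is associative. Put $\e(a)=\langle a,1\rangle$,
so that $\langle a,b\rangle=\e(ab)$, and write
$$F(a_1,\ldots,a_d)=\e(a_1\cdots a_d)+k(a_1,\ldots,a_d).$$
By the definition of the product, the symmetric form $k$ is zero if $d=3$,
and it vanishes whenever one argument is 1 if $d=4$.

It suffices to find $e\neq 0$ with $Ae=\C e$ and $k(e,\cdot,\ldots,\cdot)=0$.
Indeed, we then have $ae=\chi(a)e$ for a linear form $\chi$, so that
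$$(\d_ef)(a)=d\,\e(ea^{d-1})=d\,\e(e)\chi(a)^{d-1},$$
and Lemma \ref{test} applies. If $k=0$, we can take any common eigenvector of
the $M_a$. So let $d=4$ and $k\neq 0$. We need one remark about the plane
$W=\ker\e$.

\begin{lemma}
\label{plane}
The elements $1,w,w^2$ form a basis of $A$ for general $w\in A$,
and multiplication $\Sym^2W\to A$ is an isomorphism.
\end{lemma}

{\bf Proof. }If $tW\subset W$, then the self-adjoint operator $M_t$ preserves
$W^\perp=\C 1$, and so $t$ is a scalar. In particular, $W$ is not one of the
finitely many maximal ideals of $A$, and so it contains a unit $s$. Take a
basis $s,st$ of $W$. Since $t$ is not a scalar, $st^2$ is not in $W$. Thus
$s,st,st^2$ is a basis of $A$. So are $1,t,t^2$ and $s^2,s^2t,s^2t^2$,
which proves both statements. \qed

\medskip
We now use the vanishing of $S(f)$ at another point $w$.
Define $K_{ab}\in W$ by $\langle K_{ab},c\rangle=k(w,a,b,c)$.
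The trilinear form $C=F(w,\cdot,\cdot,\cdot)$ has $S(C)=0$, $C_p=M_w$, and
$C_{ab}=wab+K_{ab}$. If $w$ is a unit, then (\ref{key}) says that
$$\e\Big(w^{-1}\big[(wu^2+K_{uu})(wv^2+K_{vv})-(wuv+K_{uv})^2\big]\Big)=0.$$
That is, $L+\e(w^{-1}D)=0$, where
\begin{align*}
L&=k(w,u^2,v,v)+k(w,v^2,u,u)-2k(w,uv,u,v),\\
D&=K_{uu}K_{vv}-K_{uv}^2.
\end{align*}
The point is that $L$ and $D$ do not change when a scalar $\lambda$ is added
to $w$. So for any $w$, we can expand $L+\e((w+\lambda)^{-1}D)=0$ in powers
of $1/\lambda$, for $\lambda$ large. This gives
$$L=0\qquad\text{and}\qquad \langle w^j,D\rangle=0\ \text{ for all }j\geq 0.$$

By Lemma \ref{plane}, for general $w$ we have $D=0$, and moreover
$K_{uu}K_{vv}=K_{uv}^2$ in $\Sym^2W$. Pairing each factor with $w$ gives
$$k(w,w,u,u)\,k(w,w,v,v)=k(w,w,u,v)^2.$$
So the binary quartic $k(w,w,w,w)$ on $A/\C 1$ has Hessian determinant zero.
By Lemma \ref{hesse}, it equals $m(w)^4$ for a nonzero
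linear form $m$ with $m(1)=0$.

Finally, choose the basis $1,u,v$ so that $m(u)=0$ and $m(v)=1$, and take $w=v$.
Then $L=0$ reads $m(u^2)=0$. So $u^2$ is in the span of 1 and $u$, say
$(u-\lambda_1)(u-\lambda_2)=0$. Two $3\times 3$ matrices with product zero
cannot both have rank at least 2. Hence one of the nonzero elements
$e=u-\lambda_i$ has $Ae=\C e$. It also has $m(e)=0$, and so
$k(e,\cdot,\cdot,\cdot)=0$, as required. \qed

\section{The tangent space at a sum of four powers}

We now prove the second part of the result, for all degrees at once.

\begin{theorem}
\label{irred}
In every degree $d$, the variety $Y$ is an irreducible component of the scheme
$X$ defined by $S(f)=0$, and $X$ is smooth, hence reduced, at a general point
of $Y$.
\end{theorem}

{\bf Proof. }Let $\alpha=x^d+y^d+(x+y)^d$ and $f=\alpha+z^d$. It suffices to
show that $\dim T_fX\leq\dim Y$. For then, since $Y\subset X$, the scheme $X$
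is smooth at $f$, and its unique component through $f$ is $Y$.

Put $c=d(d-1)(d-2)$, $P=x^{d-3}$, $Q=y^{d-3}$, and $R=(x+y)^{d-3}$, so that
$$(\alpha_{111},\alpha_{112},\alpha_{122},\alpha_{222})=c\,(P+R,\,R,\,R,\,Q+R).$$
For the form $f+tg$, the matrix $C_3$ is
$\operatorname{diag}(0,0,cz^{d-3})+t(g_{3ij})$. Modulo $t^2$, its adjugate is
$$tcz^{d-3}\begin{pmatrix} g_{223}&-g_{123}&0\\ -g_{123}&g_{113}&0\\ 0&0&0
\end{pmatrix}.$$
Therefore (\ref{def}) gives
$$S(f+tg)=tc^3z^{d-3}\det\begin{pmatrix} g_{113}&g_{123}&g_{223}\\
P+R&R&R\\ R&R&Q+R\end{pmatrix}\pmod{t^2}.$$
(Up to a constant, this determinant is the operator $T(\alpha,g_3)$
of \cite{Totaro}, section 9.) So a form $g$ of degree $d$ lies in $T_fX$
exactly when
$$QR\,(g_{113}-g_{123})-PQ\,g_{123}+PR\,(g_{223}-g_{123})=0.$$

Since $P,Q,R$ are pairwise coprime, $P$ divides $g_{113}-g_{123}$ and $Q$
divides $g_{223}-g_{123}$. All these forms have degree $d-3$, and so the
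quotients are constants, which we call $ca$ and $cb$. Then
$g_{123}=c(a+b)R$. These three equations say that
$h=g_3-a\alpha_1-b\alpha_2$ satisfies $h_{11}=h_{12}=h_{22}=0$.
So $h$ is divisible by $z^{d-2}$. Integrating in $z$, we find that
$$g=\gamma(x,y)+z(a\alpha_1+b\alpha_2)+z^{d-1}\ell(x,y,z)$$
for a binary form $\gamma$ of degree $d$ and a linear form $\ell$.

These forms $g$ make up the image of the differential at the origin of the
polynomial map
$$(\gamma,a,b,\ell)\mapsto(\alpha+\gamma)(x+az,\,y+bz)+(z+\ell/d)^d.$$
This map takes a neighborhood of the origin, and hence its whole domain,
into $Y$. So its differential has rank at most $\dim Y$ at a general point,
and therefore at every point. Thus $\dim T_fX\leq \dim Y$. \qed

\end{document}
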